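\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A rank proof of the exact Ramsey principle for block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\con}{{}^\frown}
\newcommand{\bx}{\mathbf x}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Rosendal's theorem that every analytic set of block
sequences in a vector space over a countable field is strategically Ramsey. A
single recursion assigns ordinal ranks to finite sequences, and the strategies
on both sides of the dichotomy are read off from it. Neither the case of open
sets nor any determinacy theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}
Behind Gowers' Ramsey theorem for Banach spaces \cite{gowers} lies an exact
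combinatorial statement, isolated by C. Rosendal \cite[Theorem 5]{exact}. Given
an analytic set of block sequences, there is a subspace in which either the
second player of Gowers' game can force the outcome into the set, or the first
player of the infinite asymptotic game can keep it out. Rosendal's proof has
three layers, each with its own diagonalisations. Open sets are handled by
combinatorial forcing. A lemma on countable unions is then obtained by merging
infinitely many strategies of the first player. Finally, infinitely many
strategies of the second player are concatenated along a Suslin scheme. The
generalisations by I. Smythe \cite{smythe} and C. Yung \cite{yung} adapt this
argument, and A. Miller's related dichotomy for Hechler and Laver trees
\cite{miller} has the same layers, with ordinal ranks in the first of them. N.
de Rancourt \cite{rancourt} takes another route, through the determinacy of an
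auxiliary game of Kastanas type and a transfer of its strategies.

Our purpose is to replace all of this by one recursion, in which no games or
strategies occur. We repeatedly raise ordinal ranks attached to countably many
states, each time passing to a subspace that makes the new rank {\em as small
as possible}. If the rank of the initial state stays bounded, the first player
wins by never letting ranks increase. If it does not, the second player wins by
moving to states whose ranks became large earlier, and it is the minimality of
our choices that provides such a move in every subspace. Apart from elementary
properties of countable ordinals, we use only that a countable chain of block
subspaces has a diagonal subspace.

The raising of ranks is modelled on M. Jurdzi\'nski's lifting algorithm for
finite parity games \cite{jurdzinski}, and M. Gazda and T. Willemse \cite{gazda}
showed how to obtain strategies for both players from one run of that
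algorithm. We also borrow from \cite{exact} the device of postponing a digit
$n$ of a witness until at least $n$ vectors have been played. What we add is
the minimising choice of subspaces, which lets the lifting do the Ramsey theory
as well.

\section{Notation}
We keep the setting of \cite{exact}. Thus $E$ is a vector space with basis
$(e_n)_{n\in\N}$ over a countable, possibly finite, field, and $E^\infty$ is the
product of countably many discrete copies of $E$. The letters $x,y$ stand for
non-zero vectors. The support of $x$ is the set of indices of its non-zero
coordinates. We write $n<x$ if $n$ is less than the minimum of the support of
$x$, and $x<y$ if $n<y$ for each $n$ in the support of $x$. A {\em block
sequence} is a finite or infinite $<$-increasing sequence of non-zero vectors,
and a {\em block subspace} is the span of an infinite block sequence. The
letters $V,W,X,Y,Z$ always denote block subspaces, and $\vec x,\vec z$ finite
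block sequences. The length of a sequence $s$ is $|s|$, and $s|_j$ consists of
its first $j$ terms.

Put $Y\subseteq^*X$ if there is an $n$ such that $X$ contains every $y\in Y$
with $n<y$. This relation is transitive and is implied by inclusion. We recall
the usual diagonal argument.

\begin{lemma}\label{diag}
For any countable $\subseteq^*$-chain of block subspaces of $V$, there is
$Y\subseteq V$ such that $Y\subseteq^*Z$ for every $Z$ in the chain.
\end{lemma}

\begin{proof}
Add $V$ to the chain and list it as $V=Z_0,Z_1,\ldots$, allowing repetitions.
Among $Z_0,\ldots,Z_i$ there is a $\subseteq^*$-least one, so we can choose
$y_0<y_1<\ldots$ with $y_i\in Z_0\cap\ldots\cap Z_i$. Let $Y$ be the span of the
$y_i$.
\end{proof}

\section{The two games}
Both games are played by I and II in rounds $i=0,1,2,\ldots$, during which II
builds a block sequence $(x_i)$ in a given block subspace $X$. In round $i$ of
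{\em Gowers' game} $G_X(\vec z)$, player I names a block subspace
$Y_i\subseteq X$ and II must take $x_i\in Y_i$. In round $i$ of the {\em
infinite asymptotic game} $F_X(\vec z)$, player I names an integer $n_i$, larger
than his earlier ones, and II must take $x_i\in X$ with $n_i<x_i$. The {\em
outcome} of either game is $\vec z\con(x_0,x_1,\ldots)$, and the {\em current
sequence} at the start of round $i$ is $\vec z\con(x_0,\ldots,x_{i-1})$.
Allowing I to name arbitrary infinite dimensional subspaces in Gowers' game
would change nothing, since each of these contains a block subspace.

\begin{defi}[Rosendal]
A set $\A\subseteq E^\infty$ is {\em strategically Ramsey} if, whatever $V$ and
$\vec z$ are given, some $W\subseteq V$ satisfies one of the following.
\begin{itemize}
\item[(a)] In $G_W(\vec z)$, player II has a strategy all of whose outcomes
belong to $\A$.
\item[(b)] In $F_W(\vec z)$, player I has a strategy none of whose outcomes
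belongs to $\A$.
\end{itemize}
\end{defi}

\section{The dichotomy for analytic sets}
Fix $V$ and an analytic set $\A\subseteq E^\infty$. As $\A$ is the projection of
a closed subset of $E^\infty\times\N^\N$, there is a set $T$ of pairs of finite
sequences, containing $(\emptyset,\emptyset)$, such that
\begin{equation}\label{tree}
\bx\in\A\iff\exists a\in\N^\N\;\forall j\;\;(\bx|_j,a|_j)\in T.
\end{equation}
We call such an $a$ a {\em witness} for $\bx$.

A {\em state} is a pair $p=(\vec x,s)$, with $s\in\N^{<\N}$, such that the
length and all entries of $s$ are at most $|\vec x|$ and
$(\vec x|_{|s|},s)\in T$. One should think of $s$ as the part of a witness that
has been disclosed once $\vec x$ is played. There are countably many states,
and only finitely many with a given $\vec x$, one of them being
$(\vec x,\emptyset)$.

A state $p=(\vec x,s)$ can grow in two ways. If $\vec x\con y$ is a block
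sequence, then $p\con y=(\vec x\con y,s)$ is again a state; the notation
$p\con y$ is reserved for such $y$. And any state of the form
$(\vec x,s\con n)$, where $n\in\N$, is said to {\em refine} $p$.

\begin{lemma}\label{ranks}
There are $W\subseteq V$, a partition of the states into {\em low} and {\em
high} ones, and ordinal valued functions $r$ and $t$ on the states, with the
following properties.
\begin{itemize}
\item[(i)] If $p$ is low, there is an integer $n(p)$ such that $p\con y$ is low
and $r(p\con y)\leq r(p)$ whenever $n(p)<y\in W$.
\item[(ii)] If $p$ is low and $q$ refines $p$, then $q$ is low and $r(q)<r(p)$.
\item[(iii)] If $p$ is high and has no high refinement, then every
$Y\subseteq W$ contains a $y$ such that $p\con y$ is high and
$t(p\con y)<t(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
List the states as $(p_\alpha)_{\alpha<\om_1}$, each occurring uncountably
often. We recursively choose subspaces $X_\alpha$ and countable ordinals
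$\gamma_\alpha$, writing
$$
r_\alpha(p)=\sup\{\gamma_\beta\mid\beta<\alpha\text{ and }p_\beta=p\},
$$
where $\sup\emptyset=0$. At stage $\alpha$, call $X\subseteq V$ a {\em
candidate} if $X\subseteq^*X_\beta$ for all $\beta<\alpha$. Candidates exist by
Lemma \ref{diag}. The {\em cost} of a candidate $X$ is the countable ordinal
\begin{equation}\label{cost}
\sup\Big(\{r_\alpha(p_\alpha\con y)\mid y\in X\}\cup
\{r_\alpha(q)+1\mid q\text{ refines }p_\alpha\}\Big).
\end{equation}
Let $X_\alpha$ be a candidate of least cost, and let $\gamma_\alpha$ be that
cost.

Now define the {\em rank} of $p$ to be $r(p)=\sup_{\alpha<\om_1}r_\alpha(p)$.
Call $p$ low if $r(p)<\om_1$ and high otherwise, and fix $\delta<\om_1$ greater
than the ranks of all low states. The sequence $(r_\alpha(q))_{\alpha<\om_1}$ is
non-decreasing, so it is eventually constant if $q$ is low and eventually
exceeds $\delta$ if $q$ is high. As there are only countably many states, every
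sufficiently large $\alpha<\om_1$ therefore satisfies
\begin{equation}\label{settled}
\text{for all states }q,\qquad
r_\alpha(q)\leq\delta\;\Longrightarrow\;r_\alpha(q)=r(q).
\end{equation}
For low $p$, let $t(p)$ be the first $\alpha$ with $p_\alpha=p$ that satisfies
\eqref{settled}. For high $p$, let $t(p)$ be the first $\alpha$ with
$p_\alpha=p$ and $\gamma_\alpha>\delta$. Finally, put $W=X_\eta$, where
$\eta<\om_1$ exceeds every $t(p)$.

Suppose $p$ is low and let $\alpha=t(p)$. The cost of $X_\alpha$ is
$\gamma_\alpha\leq r(p)<\delta$. So, by \eqref{settled}, we may replace
$r_\alpha$ by $r$ in the expression \eqref{cost} for this cost. This gives
$r(p\con y)\leq r(p)$ for $y\in X_\alpha$, and $r(q)<r(p)$ for all $q$ refining
$p$. Since $W\subseteq^*X_\alpha$, both (i) and (ii) follow.

Suppose $p$ is high with no high refinement, and let $\alpha=t(p)$. Any
$Y\subseteq W$ was a candidate at stage $\alpha$, so its cost was at least
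$\gamma_\alpha>\delta$. The refinements of $p$, being low, contribute at most
$\delta$ to that cost. Hence $r_\alpha(p\con y)>\delta$ for some $y\in Y$. It
follows that $p\con y$ is high and, by the definition of $r_\alpha$, that
$t(p\con y)<\alpha$. This proves (iii).
\end{proof}

\begin{thm}[Rosendal]\label{analytic}
Every analytic subset of $E^\infty$ is strategically Ramsey.
\end{thm}

\begin{proof}
Given $\A$, $V$ and $\vec z$, apply Lemma \ref{ranks} and consider the state
$(\vec z,\emptyset)$.

Assume first that it is high. In $G_W(\vec z)$, player II maintains a high state
$p=(\vec x,s)$, initially $(\vec z,\emptyset)$, in which $\vec x$ is the current
sequence. In each round she replaces $p$ by a high refinement for as long as
there is one; this stops because $|s|\leq|\vec x|$. She then answers the
subspace named by I with a vector $y$ given by (iii), and replaces $p$ by
$p\con y$. Each replacement of the latter kind lowers the ordinal $t(p)$, so
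infinitely many refinements must take place. The sequences $s$ thus grow to an
element of $\N^\N$, which is a witness for the outcome by the definition of a
state. So (a) holds.

Assume now that $(\vec z,\emptyset)$ is low. In $F_W(\vec z)$, when the current
sequence is $\vec x$, let I play above the supports of the terms of $\vec x$ and
above $n(p)$ for each of the finitely many low states $p=(\vec x,s)$. Suppose
that an outcome $\bx$ of this strategy has a witness $a$. Among the low states
$(\bx|_k,a|_j)$ with $k\geq|\vec z|$, which include $(\vec z,\emptyset)$, choose
one, $p=(\bx|_k,a|_j)$, of least rank. By (i) and induction, $(\bx|_l,a|_j)$ is
low and of rank at most $r(p)$ for every $l\geq k$. For large $l$, the pair
$(\bx|_l,a|_{j+1})$ is a state refining it, so by (ii) is low and of rank less
than $r(p)$. This contradicts the choice of $p$, and (b) holds.
\end{proof}

\section{The dichotomy under Martin's axiom}
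The proof of Theorem \ref{analytic} is now complete. In \cite{exact}, the lemma
on countable unions also serves to extend the theorem to
$\mathbf\Sigma^1_2$ sets under $\mathrm{MA}_{\om_1}$. We end by observing that
the ranks give this extension directly.

Three known facts are needed. First, by Shoenfield's theorem, each
$\mathbf\Sigma^1_2$ set has a representation \eqref{tree} with $a$ ranging over
$\om_1^\N$ \cite[Chapter 25]{jech}. Second, under $\mathrm{MA}_{\om_1}$, Lemma
\ref{diag} holds for $\subseteq^*$-decreasing sequences of length $\om_1$
\cite[Lemma 5]{ergodic}, and hence, by passing to a cofinal subsequence, for
those of any length less than $\om_2$. Third, under $\mathrm{MA}_{\om_1}$, given
$\aleph_1$ functions from a countable set to $\N$, there is a function that
dominates each of them at all but finitely many points \cite[Chapter 16]{jech}.

\begin{thm}[Rosendal]
Under $\mathrm{MA}_{\om_1}$, every $\mathbf\Sigma^1_2$ subset of $E^\infty$ is
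strategically Ramsey.
\end{thm}

\begin{proof}
Define states as before, except that the entries of $s$ are now arbitrary
countable ordinals. There are at most $\aleph_1$ states. By the second fact and
the regularity of $\om_2$, the proof of Lemma \ref{ranks} goes through with
$\om_2$ in place of $\om_1$, each state being listed cofinally often. If
$(\vec z,\emptyset)$ is high, II plays exactly as in Theorem \ref{analytic}.

Suppose it is low. For $s\in\om_1^{<\N}$, put $h_s(\vec x)=n(\vec x,s)$ if
$(\vec x,s)$ is a low state, and $h_s(\vec x)=0$ otherwise. Choose
$h\geq h_\emptyset$ that dominates each $h_s$ at all but finitely many $\vec x$.
When the current sequence is $\vec x$, let I play above its supports and above
$h(\vec x)$. If an outcome $\bx$ has a witness $a$, consider the low states
$(\bx|_k,a|_j)$ with $k\geq|\vec z|$ such that
$h(\bx|_l)\geq h_{a|_j}(\bx|_l)$ for all $l\geq k$. One of them is
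$(\vec z,\emptyset)$. Given any one of them, (i), (ii) and the choice of $h$
show that, for large $l$, the pair $(\bx|_l,a|_{j+1})$ is another, of smaller
rank. This is impossible, so (b) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ergodic} V. Ferenczi and C. Rosendal, {\em Ergodic Banach spaces}, Adv.
Math. 195 (2005), 259--282.

\bibitem{gazda} M. Gazda and T. A. C. Willemse, {\em Improvement in small
progress measures}, Proceedings of GandALF 2015, arXiv:1509.07207.

\bibitem{gowers} W. T. Gowers, {\em An infinite Ramsey theorem and some
Banach-space dichotomies}, Ann. of Math. (2) 156 (2002), 797--833.

\bibitem{jech} T. Jech, {\em Set theory}, third millennium edition, Springer,
Berlin, 2003.

\bibitem{jurdzinski} M. Jurdzi\'nski, {\em Small progress measures for solving
parity games}, STACS 2000, Lecture Notes in Comput. Sci. 1770, Springer, 2000,
290--301.

\bibitem{miller} A. W. Miller, {\em Hechler and Laver trees}, arXiv:1204.5198.

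\bibitem{rancourt} N. de Rancourt, {\em Ramsey theory without pigeonhole
principle and the adversarial Ramsey principle}, Trans. Amer. Math. Soc. 373
(2020), 5025--5056.

\bibitem{exact} C. Rosendal, {\em An exact Ramsey principle for block
sequences}, Collect. Math. 61 (2010), 25--36, arXiv:0807.2205.

\bibitem{smythe} I. B. Smythe, {\em A local Ramsey theory for block sequences},
Trans. Amer. Math. Soc. 370 (2018), 8859--8893.

\bibitem{yung} C. Yung, {\em Weak A2 spaces, the Kastanas game and
strategically Ramsey sets}, arXiv:2410.00200.

\end{thebibliography}

\end{document}
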